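\documentclass{amsart}

\title{A short proof of Angeltveit's theorem on the $K$-theory of truncated free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sma}{\wedge}
\newcommand{\xto}{\xrightarrow}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\can}{\mathrm{can}}
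\newcommand{\gh}{\mathrm{gh}}
\newcommand{\cofib}{\operatorname{cofib}}

\begin{document}

\begin{abstract}
We give a short proof of Angeltveit's Witt vector description of the relative $K$-groups of $k\langle x_1,\ldots,x_n\rangle/(x_1,\ldots,x_n)^a$ for a perfect field $k$ of characteristic $p$. The geometry of the original proof is replaced by a chain complex with two terms, and the generalized Verschiebung is recognized directly from its formula in ghost coordinates.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a perfect field of characteristic $p>0$, with ring of $p$-typical Witt vectors $W=W(k)$. Fix positive integers $n$ and $a$, and let $A=k\langle x_1,\ldots,x_n\rangle/m^a$ be the quotient of the free associative algebra by the $a$-th power of the ideal $m=(x_1,\ldots,x_n)$.

The groups $K_*(A,m)$ were found by Hesselholt and Madsen \cite{HeMa97b} for $n=1$, by Lindenstrauss and McCarthy \cite{LiMc} for $a=2$, and by Angeltveit \cite{An15} in general. Angeltveit's proof goes through the $C_s$-equivariant homotopy type of a certain quotient $X_s$ of the simplex $\Delta^{s-1}$. He determines it by an intricate manipulation of cycles, combined with a sharpening of the cyclic polytope arguments of \cite{HeMa97b}. He then uses the fixed points of $\THH(k)$ smashed with representation spheres.

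The formula of Nikolaus and Scholze \cite{NiSc18} has since made such calculations easier. Speirs \cite{Sp20} used it to reprove the case $n=1$, starting from the known action of Connes' operator on Hochschild homology and arguing by induction with Tate spectral sequences. Hesselholt and Nikolaus \cite{HeNi} treated cuspidal curves by a related method, and Riggenbach \cite{Ri} treated the case $a=2$ over perfectoid rings. We work in the same framework. We prove the theorem for all $n$ and $a$, by an argument that also shortens the one for $n=1$.

Two definitions from \cite{An15} enter the statement. We phrase the first in terms of group actions.

\begin{defn} \label{d:words}
Let $\Omega_s$ be the set of words of length $s\geq 1$ in $x_1,\ldots,x_n$. The cyclic group $C_s=\langle\tau\rangle$ acts on it by rotation, and for $b\mid s$ the subgroup $C_{s/b}=\langle\tau^b\rangle$ rotates blocks of $b$ letters. Put
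\[
 S_n(b,N)=\coprod_{s\leq N,\ b\mid s}\Omega_s/C_{s/b}.
\]
For an orbit $u\in\Omega_s/C_{s/b}$ write $\ell(u)=s$, and write $|u|$ for the order of the stabilizer in $C_{s/b}$ of a word in $u$. Equivalently, $|u|$ is the largest $e$ for which $u$ is an $e$-th power in $S_n(b,N)$. Elements of $S_n(1,N)$ are called \emph{cyclic words}.
\end{defn}

For a commutative ring $R$ and $S=S_n(b,N)$ there is a ring of Witt vectors $\bW_S(R)$, with a ghost coordinate $\gh_u\colon\bW_S(R)\to R$ for each $u\in S$. It is recalled in Section \ref{s:witt}.

\begin{defn} \label{d:V}
Let $v\colon S_n(a,N)\to S_n(1,N)$ send an orbit of $C_{s/a}$ to the orbit of $C_s$ containing it. The \emph{generalized Verschiebung} $V_a^1\colon\bW_{S_n(a,N)}(R)\to\bW_{S_n(1,N)}(R)$ is the additive map, natural in $R$, for which
\begin{equation} \label{eq:V}
 \gh_w(V_a^1\xi)=\sum_{v(u)=w}\frac{|w|}{|u|}\,\gh_u(\xi).
\end{equation}
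\end{defn}

\begin{lettertheorem}[Angeltveit] \label{t:main}
For every $q\geq1$ there is an exact sequence
\[
 0\to K_{2q}(A,m)\to\bW_{S_n(a,aq)}(k)\xto{V_a^1}\bW_{S_n(1,aq)}(k)\to K_{2q-1}(A,m)\to0.
\]
\end{lettertheorem}

The proof also displays the groups as sums of cyclic $W$-modules.

\begin{cor} \label{c:explicit}
Let $w$ range over the cyclic words with $aq/p<\ell(w)\leq aq$, and write $e=|w|$ and $g=\gcd(a,\ell(w)/e)$. Then
\begin{align*}
 K_{2q-1}(A,m)&\cong\bigoplus_{a\,\nmid\,\ell(w)}W/(pe)\ \oplus\bigoplus_{a\mid\ell(w)}W/(a/g),\\
 K_{2q}(A,m)&\cong\bigoplus_{a\mid\ell(w)}\big(W/(peg/a)\big)^{\oplus(g-1)}.
\end{align*}
\end{cor}

\subsection*{Proof strategy}
The spectrum $\THH(A)$ is graded by word length, which we call weight. The proof rests on three observations.

First, the chain complex of $S^1_+\sma X_s$ is the weight $s$ part of the Hochschild complex of $\bZ[x]/(x^a)$ with coefficients in a \emph{twisted} bimodule. The usual periodic resolution reduces it to two terms. So the homology of $X_s$ lies in a single degree, and we can read it off together with its $C_s$-action. Nothing else about $X_s$ is needed.

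Second, because the homology lies in a single degree, connectivity alone shows that $K_{2q-1}(A,m)$ and $K_{2q}(A,m)$ agree with the part of $\TC^-$ in the weights $aq/p<s\leq aq$. We never compute $\TP$.

Third, the ghost coordinates in the same range of weights identify the Witt vectors in Theorem \ref{t:main} with sums of the groups $W/(p|u|)$. These are the groups that occur in $\TC^-$, and the map between them that occurs there is \eqref{eq:V}.

Thus we use no polytopes, representation-graded fixed points or Connes' operator, we run no spectral sequence, and we need no case distinctions involving the $p$-adic valuation of $a$. The results we quote on trace methods are listed at the start of Section \ref{s:TC}. None of them is specific to truncated algebras.

Our closest model is \cite{HeNi}. From that paper and \cite{Sp20} we take the use of the $\bZ$-algebra structure on $\THH(k)$, the analysis of the Frobenius in Lemma \ref{l:ranges}, and the idea of inverting the Frobenius in low weights and the canonical map in high weights. Lemma \ref{l:perm} is a form of a calculation used in \cite{HeNi}. The homology in Proposition \ref{p:homology} is also known. Besides \cite{An15}, see the combinatorial treatment in \cite{AAFPP}, which includes the group action. The same two-term complexes occur in Sk\"oldberg's work \cite{Sk99} on truncated quiver algebras. Our contribution is the short derivation of this homology and the direct passage from it to Theorem \ref{t:main}.

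\subsection{Organization}
Section \ref{s:witt} describes the Witt vectors by ghost coordinates. Section \ref{s:homology} computes the homology of $X_s$, and Section \ref{s:monoids} relates $X_s$ to the cyclic bar construction. Theorem \ref{t:main} and Corollary \ref{c:explicit} are proved in Section \ref{s:TC}.

\section{Witt vectors and ghost coordinates} \label{s:witt}
Write $\bW_r(R)$ for the big Witt vectors on $\{1,\ldots,r\}$, with ghost coordinates $\gh_e(\xi)=\sum_{i\mid e}i\,\xi_i^{e/i}$. Every element of $S=S_n(b,N)$ is uniquely a power $u_0^e$ with $|u_0|=1$, and $|u_0^e|=e$. The ring $\bW_S(R)$ of \cite{An15,An17} is the corresponding product
\[
 \bW_S(R)=\prod_{|u_0|=1}\bW_{\lfloor N/\ell(u_0)\rfloor}(R),
\]
and $\gh_{u_0^e}$ is the coordinate $\gh_e$ of the factor indexed by $u_0$.

The next lemma is a restatement of classical facts. Kaledin \cite{Ka18} describes Witt vectors in a similar spirit.

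\begin{lemma} \label{l:ghost}
Lifting a Witt vector from $k$ to $W$ and taking ghost coordinates defines an additive isomorphism
\[
 \bW_S(k)\xto{\ \cong\ }\bigoplus_{u\in S,\ \ell(u)>N/p}W/(p|u|).
\]
Under these isomorphisms $V_a^1$ maps the summand of $u$ to the summand of $v(u)$ by multiplication by $|v(u)|/|u|$.
\end{lemma}

\begin{proof}
For the first claim we may consider a single factor $\bW_r(k)$. The target is then the sum of the groups $W/(pe)$ with $e\leq r<pe$. If $\xi\equiv\eta$ modulo $p$ in $W$, then $\xi^j\equiv\eta^j$ modulo $pj$ for all $j\geq1$. Hence $\gh_e$ modulo $pe$ is independent of the lift, and the map is well defined and additive.

For $\bZ_{(p)}$-algebras $R$, the ring $\bW_r(R)$ is naturally a product of rings of $p$-typical Witt vectors $W_{\nu+1}(R)$, one for each $j\leq r$ prime to $p$ \cite[Proposition 1.10]{He15}. Here $\nu$ is given by $p^\nu j\leq r<p^{\nu+1}j$, and the factor has ghost coordinates $\gh_j,\gh_{pj},\ldots,\gh_{p^\nu j}$. Using Teichm\"uller lifts, our map is therefore the product of the maps
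\[
 W_{\nu+1}(k)\to W/(p^{\nu+1}),\qquad(y_0,\ldots,y_\nu)\mapsto\sum_ip^i[y_i]^{p^{\nu-i}}.
\]
These are bijective because $k$ is perfect. The second claim follows from \eqref{eq:V} and naturality for $W\to k$, since $v$ preserves length.
\end{proof}

\section{A quotient of the simplex and twisted Hochschild homology} \label{s:homology}
Fix $s\geq1$, and let $\Lambda[s-1]$ be the free cyclic set on an $(s-1)$-simplex. Its $r$-simplices are the tuples
\[
 (c;l_0,\ldots,l_r),\qquad c\in\bZ/s,\quad l_i\geq0,\quad l_0+\ldots+l_r=s,
\]
and the generator is $(0;1,\ldots,1)$. Such a tuple cuts a necklace with beads numbered by $\bZ/s$ into consecutive pieces of lengths $l_0,\ldots,l_r$, starting just before bead $c$. Degeneracies insert a zero. For $i<r$ the face $d_i$ adds $l_i$ and $l_{i+1}$, and $d_r=d_0t_r$, where
\[
 t_r(c;l_0,\ldots,l_r)=(c-l_r;l_r,l_0,\ldots,l_{r-1}).
\]
The generator $\tau$ of $C_s$ acts on $\Lambda[s-1]$ by $c\mapsto c+1$.

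Write $S^1=\bR/\bZ$. There is a standard $S^1$-homeomorphism $|\Lambda[s-1]|\cong S^1\times\Delta^{s-1}$, in which the generating simplex is $\{0\}\times\Delta^{s-1}$ and
\[
 \tau^{-1}(z;\lambda_0,\ldots,\lambda_{s-1})=(z-\lambda_0;\lambda_1,\ldots,\lambda_{s-1},\lambda_0),
\]
see \cite[Section 7.1]{Lo98}. Following \cite[Section 7.2]{HeMa97a}, we replace the coordinate $z$ by $z+\frac1s\sum_ii\lambda_i$. Then $\tau$ acts diagonally: it adds $1/s$ on $S^1$ and cyclically permutes the vertices of $\Delta^{s-1}$.

\begin{defn}
Let $D\subset\Lambda[s-1]$ be the cyclic subset of tuples in which some $l_i\geq a$. Its realization is invariant under $S^1\times C_s$, so it equals $S^1\times D_0$ for a $C_s$-invariant subcomplex $D_0\subset\Delta^{s-1}$. Put $X_s=\Delta^{s-1}/D_0$, where collapsing the empty set means adding a basepoint.
\end{defn}

This is the space denoted $\Delta^{s-1}/C_s\cdot\Delta^{s-a}$ in \cite{An15}. By construction there is an $S^1\times C_s$-equivariant homeomorphism
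\begin{equation} \label{eq:E}
 |\Lambda[s-1]/D|\cong S^1_+\sma X_s.
\end{equation}
Let $d=\lfloor(s-1)/a\rfloor$. Put $h(s)=2d$ if $a\nmid s$, and $h(s)=2d+1$ if $a\mid s$.

\begin{prop} \label{p:homology}
The reduced integral homology of $X_s$ is concentrated in degree $h(s)$. As a $C_s$-module it is the trivial module $\bZ$ if $a\nmid s$, and the kernel of the augmentation $\bZ[C_s/C_{s/a}]\to\bZ$ if $a\mid s$.
\end{prop}

\begin{proof}
Let $R=\bZ[x]/(x^a)$, with $x$ of weight $1$. Make $M=\bZ[C_s]\otimes R$ an $R$-bimodule by letting $x$ act on the right as $x$ and on the left as $\tau^{-1}x$. The assignment
\[
 (c;l_0,\ldots,l_r)\mapsto\tau^cx^{l_0}\otimes x^{l_1}\otimes\ldots\otimes x^{l_r}\in M\otimes R^{\otimes r}
\]
commutes with $\tau$ and with all faces, the twist accounting for the change of $c$ under $d_r$. It identifies the reduced chain complex of $\Lambda[s-1]/D$ with the weight $s$ part of the Hochschild complex of $R$ with coefficients in $M$.

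The ring $R$ has the standard periodic resolution by free modules of rank one over $R\otimes R=\bZ[y,z]/(y^a,z^a)$, see for example \cite{BAG91}. Its differentials are alternately $y-z$ and $\sum_{i=0}^{a-1}y^iz^{a-1-i}$, so its generators in degrees $2j$ and $2j+1$ have weights $ja$ and $ja+1$. Tensor this resolution with $M$, which is $\bZ[C_s]$ in each of the weights $0,\ldots,a-1$ and zero otherwise. In weight $s$ only the degrees $2\lfloor s/a\rfloor$ and $2d+1$ contribute. What remains is the complex
\[
 \bZ[C_s]\xto{\ \partial\ }\bZ[C_s],\qquad
 \partial=\begin{cases}\tau^{-1}-1&\text{if }a\nmid s,\\1+\tau^{-1}+\ldots+\tau^{1-a}&\text{if }a\mid s,\end{cases}
\]
in degrees $h(s)+1$ and $h(s)$.

By \eqref{eq:E} its homology in degree $i$ is $\widetilde H_i(S^1_+\sma X_s)\cong\widetilde H_i(X_s)\oplus\widetilde H_{i-1}(X_s)$. So $\widetilde H_i(X_s)=0$ for $i\neq h(s)$, and the equivariant projection $S^1_+\sma X_s\to X_s$ identifies $\widetilde H_{h(s)}(X_s)$ with the cokernel of $\partial$. If $a\nmid s$ this cokernel is $\bZ$. If $a\mid s$ it is $\bZ[\tau]/(1+\tau+\ldots+\tau^{a-1})$, which multiplication by $\tau-1$ maps isomorphically onto the augmentation ideal of $\bZ[\tau]/(\tau^a-1)$.
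\end{proof}

From now on a spectrum with $G$-action is a functor from $BG$ to the $\infty$-category of spectra, and we identify abelian groups with their Eilenberg--Mac Lane spectra. Let $O_s$ be the $C_s$-set $C_s/C_{s/a}$ if $a\mid s$, and the empty set otherwise.

\begin{cor} \label{c:chains}
There is an equivalence of $\bZ$-module spectra with $C_s$-action
\[
 \bZ\sma X_s\simeq\Sigma^{2d}\cofib\big(\bZ[O_s]\to\bZ\big).
\]
\end{cor}

\begin{proof}
Both sides have homotopy only in degree $h(s)$, where they have the same $C_s$-module. This determines the object, because the $\bZ$-module spectra concentrated in one degree form the ordinary category of abelian groups.
\end{proof}

\section{The pointed monoid of words} \label{s:monoids}
Let $\Pi$ be the pointed monoid obtained from the free monoid on $x_1,\ldots,x_n$ by collapsing the words of length at least $a$ to the basepoint. Then $A$ is the pointed monoid algebra $k(\Pi)$. The cyclic bar construction $B^{cy}(\Pi)$ is the realization of the cyclic set $[r]\mapsto\Pi^{\sma(r+1)}$. It splits by total word length as
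\[
 B^{cy}(\Pi)=S^0\vee\bigvee_{s\geq1}B_s.
\]
Embed $C_s$ in $S^1$ by $\tau\mapsto-1/s$, and put $Y_s=(\Omega_s)_+\sma X_s$. The first part of the next lemma appears, one cyclic word at a time, in \cite[Section 4]{An15}.

\begin{lemma} \label{l:B}
There is an $S^1$-homeomorphism $B_s\cong S^1_+\sma_{C_s}Y_s$. The underlying spectrum of $\Sigma^\infty B_s$ is equivalent to a finite complex with cells only in dimensions $h(s)$ and $h(s)+1$.
\end{lemma}

\begin{proof}
View $w\in\Omega_s$ as a function on $\bZ/s$, with $(\tau w)(i)=w(i-1)$. Given $w$ and a simplex $(c;l_0,\ldots,l_r)$, read $w$ cyclically from position $c$ and cut it into words of lengths $l_0,\ldots,l_r$. This defines a map of cyclic sets
\[
 \big((\Omega_s)_+\sma\Lambda[s-1]/D\big)/C_s\to\Pi^{\sma(\bullet+1)}.
\]
Every orbit other than the basepoint has exactly one representative with $c=0$, so the map is an isomorphism onto the weight $s$ part. Now realize and apply \eqref{eq:E}.

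Cutting the circle $S^1/C_s$ at a point gives a non-equivariant cofiber sequence $Y_s\to B_s\to\Sigma Y_s$. By Proposition \ref{p:homology} the reduced homology of $Y_s$ is free and lies in degree $h(s)$, so $\Sigma^\infty Y_s$ is a finite wedge of $h(s)$-spheres.
\end{proof}

We also recall a general property of cyclic bar constructions \cite[Sections 1--2]{BHM93}. Edgewise subdivision makes $B_s$ a finite $C_p$-CW complex, and repeating a tuple of words $p$ times gives a homeomorphism $B_{s/p}\cong B_s^{C_p}$. Here and below, an object indexed by $s/p$ is trivial when $p\nmid s$.

\section{$\THH$, $\TC^-$ and $\TC$ of the truncated free algebra} \label{s:TC}
Write $T=\THH(k)$. We use the following four general results.

\begin{enumerate}
\item[(I)] Since $m$ is nilpotent in $A$, the cyclotomic trace $K(A,m)\to\TC(A,m)$ is an equivalence \cite{Mc97}, \cite[Theorem 7.0.0.2]{DGM13}.

\item[(II)] For an $\bF_p$-algebra, $\TC$ is naturally the fiber of
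\[
 \varphi-\can\colon\THH^{hS^1}\to\THH^{tS^1}\simeq(\THH^{tC_p})^{h(S^1/C_p)}.
\]
Here $\varphi$ is induced by the Frobenius $\THH\to\THH^{tC_p}$, and the fiber of $\can$ is $\Sigma\THH_{hS^1}$ \cite[Corollaries 1.5 and I.4.3, Lemma II.4.2]{NiSc18}. No completion appears, because these spectra are already $p$-complete.

\item[(III)] There is an $S^1$-equivalence $\THH(A)\simeq T\sma B^{cy}(\Pi)$, under which the Frobenius is given on the summands by the composites
\[
 T\sma B_{s/p}\xto{\varphi\sma1}T^{tC_p}\sma B_{s/p}\to(T\sma B_s^{C_p})^{tC_p}\to(T\sma B_s)^{tC_p}.
\]
This is the formula for an arbitrary pointed monoid algebra, see \cite[Section 7.1]{HeMa97a} and \cite[Section 4]{Sp20}.

\item[(IV)] We have $\pi_*T^{hS^1}=W[t,\mu]/(t\mu-p)$, with $t$ in degree $-2$ and $\mu$ in degree $2$. The homotopy of $T^{tC_p}$ lies in even degrees, and $\varphi\colon T\to T^{tC_p}$ is a connective cover. There is an $S^1$-equivariant $E_\infty$-map $\bZ\to T$, where $\bZ$ has trivial action. These are forms of B\"okstedt periodicity, see \cite[Section IV.4]{NiSc18} and \cite[Section 6.1]{BMS19}.
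\end{enumerate}

Put $\TC^-_j(s)=\pi_j(T\sma B_s)^{hS^1}$ and $\TP_j(s)=\pi_j(T\sma B_s)^{tS^1}$.

\begin{lemma} \label{l:ranges}
The map $\can\colon\TC^-_j(s)\to\TP_j(s)$ is an isomorphism for $j\leq h(s)$, and $\varphi\colon\TC^-_j(s)\to\TP_j(ps)$ is an isomorphism for $j\geq h(s)$. If $p\nmid s$ then $\TP_*(s)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:B}, the fiber $\Sigma(T\sma B_s)_{hS^1}$ of $\can$ has homotopy only in degrees $\geq h(s)+1$. This gives the first claim.

The second map in (III) is an equivalence because $B_{s/p}$ is finite. The third is an equivalence because $B_s/B_s^{C_p}$ is built from finitely many free $C_p$-cells, on which the Tate construction vanishes. This gives the last claim. It also shows that the fiber of $T\sma B_s\to(T\sma B_{ps})^{tC_p}$ is $F\sma B_s$, where $F$ is the fiber of $T\to T^{tC_p}$. By (IV) the homotopy of $F$ lies in degrees $\leq-3$, so by Lemma \ref{l:B} that of $F\sma B_s$ lies in degrees $\leq h(s)-2$. Homotopy fixed points preserve this bound, which gives the claim about $\varphi$.
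\end{proof}

\begin{prop} \label{p:window}
For $q\geq1$ and $j\in\{2q-1,2q\}$ we have
\[
 K_j(A,m)\cong\bigoplus_{aq/p<s\leq aq}\TC^-_j(s).
\]
\end{prop}

\begin{proof}
The connectivity of $\Sigma^\infty B_s$ tends to infinity with $s$. So $\THH(A,m)\simeq\bigvee_{s\geq1}T\sma B_s$ is also the product of its summands, and likewise for its homotopy orbits. Its homotopy fixed points and Tate constructions are therefore the products of those of the summands. On $\pi_j$ the map $\varphi-\can$ becomes
\[
 \delta_j\colon\prod_{s\geq1}\TC^-_j(s)\to\prod_{s\geq1}\TP_j(s),\qquad\delta_j(\xi)_s=\varphi(\xi_{s/p})-\can(\xi_s).
\]

We claim that for each $\eta$ in the target, and each choice of the components $\xi_s$ with $aq/p<s\leq aq$, the equation $\delta_j(\xi)=\eta$ has exactly one solution. We apply Lemma \ref{l:ranges}. If $s>aq$ then $h(s)\geq2q\geq j$, so the equation in weight $s$ has a unique solution $\xi_s$ in terms of $\xi_{s/p}$. If $s\leq aq/p$ then $h(s)\leq2q-1\leq j$, so the equation in weight $ps$ has a unique solution $\xi_s$ in terms of $\xi_{ps}$. Working upwards and downwards from the given range thus determines $\xi$. The equations not yet used are in weights prime to $p$, where $\TP_j$ vanishes. This proves the claim.

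Hence the kernel of $\delta_j$ is the stated sum and, as $q$ was arbitrary, $\delta_j$ is surjective for all $j\geq1$. By (II) this kernel is $\TC_j(A,m)$, and by (I) it is $K_j(A,m)$.
\end{proof}

For a finite $C_s$-set $Z$ put $\Phi(Z)=(T\sma Z_+)^{hC_s}$. For an orbit $\omega\subset Z$ let $|\omega|$ be the order of its stabilizer, so that $\omega$ has $s/|\omega|$ elements.

\begin{lemma} \label{l:perm}
The odd homotopy groups of $\Phi(Z)$ vanish, and for $i\geq0$
\[
 \pi_{2i}\Phi(Z)\cong\bigoplus_{\omega\in Z/C_s}W/(p|\omega|).
\]
An equivariant map $f\colon Z\to Z'$ maps the summand of $\omega$ to the summand of $f(\omega)$ by multiplication by $|f(\omega)|/|\omega|$.
\end{lemma}

\begin{proof}
Let $\gamma\in H^2(BS^1;\bZ)=\pi_{-2}\bZ^{hS^1}$ be the Euler class of the standard character. The space $S^1/C_e$ is the unit circle in the $e$-th power of this character, whose Euler class is $e\gamma$. Since $T$ is equivariantly a $\bZ$-algebra, we get a Gysin cofiber sequence
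\[
 \Sigma^{-2}T^{hS^1}\xto{\ e\gamma\ }T^{hS^1}\to T^{hC_e}.
\]
Taking $e=1$ and using $\pi_{-2}T=0$, we see that $\gamma$ maps to a unit multiple of $t$. As $et$ is not a zero divisor, $\pi_*T^{hC_e}=W[t,\mu]/(t\mu-p,et)$. This is zero in odd degrees, and in degree $2i\geq0$ it is $W/(pe)$, generated by $\mu^i$.

We have $T\sma Z_+\simeq T\otimes_\bZ\bZ[Z]$, so $\Phi(Z)$ is an additive functor of the $C_s$-module $\bZ[Z]$. For an orbit $\omega$ with stabilizer $C_e$, let $\sigma_\omega\colon\bZ\to\bZ[\omega]$ send $1$ to the sum of the elements of $\omega$. The module $\bZ[\omega]$ is coinduced from the trivial $C_e$-module, with unit map $\sigma_\omega$. Hence $\Phi(\omega)\simeq T^{hC_e}$, and $\sigma_\omega$ induces the restriction $T^{hC_s}\to T^{hC_e}$. This gives the stated groups, with the summand of $\omega$ generated by $(\sigma_\omega)_*\mu^i$. Finally, each fiber of $\omega\to f(\omega)$ has $|f(\omega)|/|\omega|$ elements, so
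\[
 f\circ\sigma_\omega=\frac{|f(\omega)|}{|\omega|}\,\sigma_{f(\omega)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $aq/p<s\leq aq$. Induction from $C_s$ to $S^1$ is the suspension of coinduction (the Wirthm\"uller isomorphism, see the proof of \cite[Proposition 3]{HeNi}). So Lemma \ref{l:B} gives $(T\sma B_s)^{hS^1}\simeq\Sigma(T\sma Y_s)^{hC_s}$. Writing
\[
 T\sma Y_s\simeq\big(T\sma(\Omega_s)_+\big)\otimes_\bZ(\bZ\sma X_s)
\]
and applying Corollary \ref{c:chains}, we obtain
\[
 (T\sma B_s)^{hS^1}\simeq\Sigma^{2d+1}\cofib\big(\Phi(\Omega_s\times O_s)\to\Phi(\Omega_s)\big),
\]
where the map is induced by the projection.

The $C_s$-orbits of $\Omega_s$ are the elements $w\in S_n(1,aq)$ of length $s$. The $C_s$-orbits of $\Omega_s\times O_s$ are the elements $u\in S_n(a,aq)$ of length $s$. Indeed, if $a\nmid s$ there are none of either, and if $a\mid s$ the $C_s$-orbits of $\Omega_s\times C_s/C_{s/a}$ correspond to the $C_{s/a}$-orbits of $\Omega_s$, with the same stabilizers. On orbits the projection is $v$.

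Since $s\leq aq$, the integer $i=q-1-d$ is non-negative. By Lemma \ref{l:perm}, the long exact sequence of the cofiber around $\pi_{2i}$ reads
\begin{equation} \label{eq:weight}
 0\to\TC^-_{2q}(s)\to\bigoplus_{\ell(u)=s}W/(p|u|)\to\bigoplus_{\ell(w)=s}W/(p|w|)\to\TC^-_{2q-1}(s)\to0,
\end{equation}
and the middle map takes the summand of $u$ to that of $v(u)$ by multiplication by $|v(u)|/|u|$. Now sum over $aq/p<s\leq aq$. The outer terms become $K_{2q}(A,m)$ and $K_{2q-1}(A,m)$ by Proposition \ref{p:window}, and the middle map becomes $V_a^1$ by Lemma \ref{l:ghost}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:explicit}]
Consider the part of \eqref{eq:weight} lying over a cyclic word $w$ with $|w|=e$. If $a\nmid s$ it contributes only the cokernel $W/(pe)$. If $a\mid s$, the elements of $v^{-1}(w)$ correspond to the orbits of $C_e=\langle\tau^{s/e}\rangle$ on $O_s\cong\bZ/a$. There are $g$ of these, each with stabilizer of order $eg/a$. Each of the $g$ maps $W/(peg/a)\to W/(pe)$ is multiplication by $a/g$, so they are injective with the same image. Their sum therefore has kernel $(W/(peg/a))^{\oplus(g-1)}$ and cokernel $W/(a/g)$.
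\end{proof}

\end{document}
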